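# Composition problems for braids: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the identity, group, freeness and fixed-target membership problems for finitely generated subsemigroups of the braid groups $B_n$, $n\ge3$. In $B_3$, membership of a fixed braid is P-complete if the braid is periodic and NP-complete otherwise, and the other three problems are P-complete. For $n\ge4$ all four problems are undecidable. Indeed, no algorithm distinguishes lists of braids that generate all of $B_n$ as a semigroup from lists that freely generate a free semigroup, even if only one braid in the list varies. This settles the four-strand cases left open by Ko and Potapov and by Gray and Nyberg-Brodda.

## 1. Introduction

Let $S$ be a finite nonempty list of braids, given as words in the generators $\sigma_i^{\pm1}$. Let $S^+$ be the semigroup it generates. Call $S$ *free* if distinct nonempty words in its entries have distinct products. We consider the following problems, each with input $S$.

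- **Membership of a fixed braid $\beta$:** is $\beta\in S^+$?
- **Identity:** is $1\in S^+$?
- **Group:** is $S^+$ a group?
- **Generation:** is $S^+=B_n$?
- **Freeness:** is $S$ free?

### Previous results

Ko and Potapov [KP], extending [Po], proved that membership in $B_3$ is NP-complete when the target is part of the input. They gave NP algorithms for the identity problem, the group problem and non-freeness in $B_3$. They showed that the membership, identity, group and freeness problems are undecidable for $n\ge5$, and left all four open for $B_4$.

Gray and Nyberg-Brodda [GN] proved that membership in $B_4$ is undecidable, even for a particular fixed nontrivial target. They used work of Lohrey and Steinberg [LS] on the group

$$A(P_4)=\langle a,b,c,d\mid [a,b]=[b,c]=[c,d]=1\rangle ,$$

which embeds in $B_4$. They left the identity and group problems open for $B_4$ and for Artin groups in general. We know of no later solution of these problems, or of the freeness problem in $B_4$.

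Two recent results concern subgroups. Kazachkov [Ka] proved that subgroup membership is undecidable in the pentagon right-angled Artin group, and hence in mapping class groups of orientable surfaces of complexity at least two. Yang and Zhang [YZ] used his construction to show that free generation of a group by two integer matrices is undecidable.

### New results

A braid is *periodic* if some positive power of it is central.

**Theorem A.** *In $B_3$:*

1. *Membership of a fixed braid $\beta$ is P-complete if $\beta$ is periodic, and NP-complete otherwise. The polynomial algorithm also works when the periodic braid is part of the input.*
2. *The identity, group, generation and freeness problems are P-complete.*

**Theorem B.** *Let $n\ge4$ and let $K\subseteq\mathbb N$ be recursively enumerable. There are a finite list $T$ in $B_n$ and a computable sequence of braids $\gamma_k$ such that the lists $S_k=(T,\gamma_k)$ satisfy*

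$$k\in K\ \Longrightarrow\ S_k^+=B_n,\qquad\qquad k\notin K\ \Longrightarrow\ S_k\text{ is free}.$$

*Consequently the identity, group, generation and freeness problems are undecidable in $B_n$, and so is membership of every fixed braid.*

**Theorem C.** *The identity, group and freeness problems are undecidable in every finitely generated group containing $A(P_4)$. In an Artin group, each of them is decidable if and only if the group contains neither $A(P_4)$ nor $F_2\times F_2$.*

| Problem | $B_3$, before | $B_3$, here | $B_4$, before | $B_4$, here |
|---|---|---|---|---|
| Membership | NP-complete | classified for every target | undecidable for some target | undecidable for every target |
| Identity, group | in NP | P-complete | open | undecidable |
| Freeness | complement in NP | P-complete | open | undecidable |

The identity problem in $\mathrm{SL}_2(\mathbb Z)$ is NP-complete [BHP]. This does not conflict with Theorem A, because matrices written in binary can encode exponentially long words.

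Sections 2 and 3 turn unambiguous automata into lists of braids that either are free or generate everything. Section 4 applies this to counter machines. Sections 5 and 6 prove Theorem A.

### Standard facts

The group $B_n$ is torsion-free, and its centre is generated by the full twist $\Delta^2$. For $n=3$ we write

$$\pi:B_3\to B_3/\langle\Delta^2\rangle\cong \mathrm{PSL}_2(\mathbb Z)\cong \mathbb Z/2*\mathbb Z/3 .$$

We write $\varepsilon:B_3\to\mathbb Z$ for the exponent sum, so $\varepsilon(\Delta^2)=6$.

We use normal forms in free products, and the following case of the normal form theorem for HNN extensions [LySc, Ch. IV].

**(NF)** Adjoin to $\mathbb Z^2=\langle e_0,e_1\rangle$ finitely many stable letters, each required to commute with exactly one of $e_0,e_1$. Every element of the resulting group has a unique expression

$$c_1u_1^{\pm1}\cdots c_lu_l^{\pm1}v$$

in which $v\in\mathbb Z^2$, each $u_i$ is a stable letter, $c_i$ is a possibly trivial power of the $e_j$ that does not commute with $u_i$, and no stable letter is adjacent to its inverse.

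This applies to $A(P_4)$, with base $\langle b,c\rangle$ and stable letters $a,d$.

Finally, we use a theorem of Kim and Koberda [KK]: the right-angled Artin group of any finite forest embeds in $A(P_4)$.

## 2. From automata to semigroups

An *automaton* over a group $G$ is a finite directed graph with vertex set $Q$, two distinct vertices $\mathrm{in}$ and $\mathrm{out}$, and a label $\mathrm{lab}(e)\in G$ on each edge $e$. Loops and parallel edges are allowed. The label of a path is the product of its edge labels. A path is *null* if its label is $1$.

The automaton *accepts* $1$ if there is a null path from in to out. It is *unambiguous* if every path, possibly empty, is determined by its two endpoints and its label in $G$. In particular, an unambiguous automaton has no nonempty closed null path.

Let $F(Q)$ be the free group on letters $x_q$, $q\in Q$. As in [LS, GN], associate with an edge $e$ from $p$ to $q$ the element

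$$[e]=x_p\,\mathrm{lab}(e)\,x_q^{-1}\in G*F(Q).$$

**Lemma 1.** *Suppose there is no nonempty closed null path.*

1. *We have $[e_1]\cdots[e_r]=x_{\rm in}x_{\rm out}^{-1}$ if and only if $e_1\cdots e_r$ is a null path from in to out.*
2. *If the automaton is unambiguous, the list of all $[e]$ is free.*

*Proof.* Cut a nonempty sequence of edges into maximal paths $\xi_1,\dots,\xi_l$, where $\xi_i$ runs from $p_i$ to $q_i$. The corresponding product is

$$x_{p_1}\mathrm{lab}(\xi_1)x_{q_1}^{-1}\cdots x_{p_l}\mathrm{lab}(\xi_l)x_{q_l}^{-1}.\tag{1}$$

Here $q_i\ne p_{i+1}$, and $p_i\ne q_i$ whenever $\mathrm{lab}(\xi_i)=1$. So no letter $x_q^{\pm1}$ cancels. The product therefore determines $l$ and all the triples $(p_i,\mathrm{lab}(\xi_i),q_i)$. Both claims follow. ∎

Now let $\mathcal A$ be an unambiguous automaton over $G$. Let $g_1,\dots,g_m$ be distinct nontrivial elements of another group $B$. Add $m$ edges from out to in, labelled $g_1,\dots,g_m$. This gives an automaton $\mathcal A'$ over $G*B$. Let $\widehat S$ be its list of elements $[e]\in G*B*F(Q)$.

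**Lemma 2.** *If $\mathcal A$ accepts $1$, then $x_{\rm in}g_ix_{\rm in}^{-1}\in\widehat S^+$ for all $i$. Otherwise $\widehat S$ is free.*

*Proof.* For the first claim, follow a null path from in to out by a new edge.

Suppose $\mathcal A$ does not accept $1$. Cutting a path of $\mathcal A'$ at the new edges expresses its label as

$$r_0g_{i_1}r_1\cdots g_{i_l}r_l,\qquad r_j\in G.\tag{2}$$

The elements $r_1,\dots,r_{l-1}$ label paths of $\mathcal A$ from in to out, so they are nontrivial. Hence the label determines $l$, all $i_j$ and all $r_j$. Given the endpoints of the whole path, we know the endpoints of each piece, and unambiguity of $\mathcal A$ determines the pieces. Thus $\mathcal A'$ is unambiguous, and Lemma 1 applies. ∎

We will take $B=B_n$ and map the free product back into $B_n$. The next definition ensures that this map is injective on $\widehat S^+$ when $\mathcal A$ does not accept $1$.

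**Definition.** A *frame* in $B_n$ consists of a nontrivial subgroup $H$, a braid $z$, and distinct nontrivial braids $g_1,\dots,g_m$ generating $B_n$ as a semigroup, subject to the following condition. Put $g_0=1$ and

$$E=\{g_i^{-1}g_j: 0\le i,j\le m,\ i\ne j\}.$$

Then every product

$$z^{k_0}h_1z^{k_1}\cdots h_lz^{k_l},\qquad l\ge1,\quad k_i\ne0,\quad h_i\in(H\setminus\{1\})\cup E,\tag{3}$$

is noncentral.

**Proposition 3.** *Fix a frame in $B_n$. Let $G$ be a free product of finitely many groups, each embedded in $H$, and let $\mathcal A$ be an unambiguous automaton over $G$. There is an explicit homomorphism $\theta:G*B_n*F(Q)\to B_n$, independent of the edge labels, such that $S=\theta(\widehat S)$ satisfies:*

- *if $\mathcal A$ accepts $1$, then $S^+=B_n$;*
- *otherwise $S$ is free.*

*Proof.* Write $G*B_n*F(Q)=L_1*\dots*L_r$, where the factors are the given factors of $G$, the group $B_n$, and the cyclic groups $\langle x_q\rangle$. For the factor $B_n$ let $\iota_j$ be the identity map. For every other factor let $\iota_j:L_j\to H$ be an embedding. Define

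$$\theta(h)=z^j\iota_j(h)z^{-j}\qquad(h\in L_j).$$

If $\mathcal A$ accepts $1$, then by Lemma 2 the semigroup $S^+$ contains the conjugates of $g_1,\dots,g_m$ by one common element. Hence $S^+=B_n$.

Otherwise $\widehat S$ is free, and it suffices to show that $\theta(u)\ne\theta(v)$ for distinct $u,v\in\widehat S^+$. By (1) and (2), every $B_n$-syllable in the normal form of $u$ or $v$ is one of $g_1,\dots,g_m$. The normal form of $u^{-1}v$ arises by cancelling the common initial syllables of $u$ and $v$ and then merging at most one pair of syllables. So all its $B_n$-syllables lie in $E$.

If the successive syllables of $u^{-1}v$ lie in $L_{j_1},\dots,L_{j_l}$, then

$$\theta(u^{-1}v)=z^{j_1}h_1z^{j_2-j_1}\cdots h_lz^{-j_l}.$$

This has the form (3), so it is not $1$. ∎

## 3. Existence of frames

**Lemma 4.** *For every nonperiodic $\beta\in B_3$ there is a frame with $H=\langle\beta\rangle$.*

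*Proof.* Let $g_1,\dots,g_4$ be $\sigma_1^{\pm1},\sigma_2^{\pm1}$. The elements of $E$ are nontrivial and have exponent sum in $[-2,2]$, so they are noncentral.

Let $B_3$ act on $\mathbb{RP}^1$ through $\pi$. Choose a rational point $y$ fixed neither by $\beta$ nor by any element of $E$. Since $\pi(\beta)$ is parabolic or hyperbolic, $H$ acts freely and properly discontinuously away from the fixed points of $\beta$. So some open interval $U\ni y$ satisfies $hU\cap U=\emptyset$ for all $h\in(H\setminus\{1\})\cup E$.

Choose $z$ so that $\pi(z)$ is a high power of a parabolic element fixing $y$. Then $z^k(\mathbb{RP}^1\setminus U)\subseteq U$ for all $k\neq0$. Every product (3) maps the nonempty set $\mathbb{RP}^1\setminus U$ into $U$, so it is noncentral. ∎

**Lemma 5.** *For every $n\ge4$ there is a frame in $B_n$ with $H\cong A(P_4)$.*

The proof is a ping-pong argument in the style of [Ko, CLM], adapted to accommodate the set $E$.

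*Proof.* View $B_n$ as the mapping class group of the $n$-punctured disc, and cap the boundary with a once-punctured disc. Then $B_n$ acts on *curves*, meaning isotopy classes of essential simple closed curves in the $(n+1)$-punctured sphere. The centre acts trivially. Two curves *cross* if their geometric intersection number is positive. Let $T_\lambda\in B_n$ denote the Dehn twist about $\lambda$.

For curves $\mu,\nu$ crossing $\lambda$, let $d_\lambda(\mu,\nu)$ be the annular projection distance. We use three standard facts.

- The function $d_\lambda$ is symmetric and satisfies the triangle inequality, and $d_{g\lambda}(g\mu,g\nu)=d_\lambda(\mu,\nu)$. It is uniformly bounded on pairs $\mu,\nu$ that do not cross each other. Also $d_\lambda(\mu,T_\lambda^k\nu)\to\infty$ as $|k|\to\infty$ [MM, §2].
- For pairwise crossing $\lambda,\lambda',\nu$, the minimum of $d_\lambda(\lambda',\nu)$ and $d_{\lambda'}(\lambda,\nu)$ is uniformly bounded. This is Behrstock's inequality [Be].
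- If $\varphi$ is pseudo-Anosov and $\mu,\nu$ are curves, then $\varphi^j\mu$ crosses $\nu$ for all large $j$ [FM, Ch. 14].

Let $M$ exceed both uniform bounds. Then, for $\lambda$ and $\nu$ crossing $\lambda'$,

$$d_{\lambda'}(\lambda,\nu)\ge M\ \Longrightarrow\ \nu\text{ crosses }\lambda\ \text{ and }\ d_\lambda(\lambda',\nu)<M.\tag{4}$$

*Step 1: curves and generators.* Let $a,b,c,d$ be the round curves enclosing the punctures $\{3,4\}$, $\{1,2\}$, $\{1,2,3\}$, $\{2,3\}$ respectively. The pairs $ab,bc,cd$ are disjoint, and the pairs $ac,ad,bd$ cross. Choose a curve $y$ crossing all four.

Take a pseudo-Anosov braid $\varphi$. After passing to a power, the curves $y,\varphi y,\varphi^{-1}y$ cross pairwise. Start with the list $g_1=\varphi$, $g_2=\varphi^{-1}$. For each $\sigma\in\{\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}\}$ in turn, append $\varphi^j\sigma$, with $j$ so large that $\varphi^j\sigma y$ crosses $y$ and all earlier $g_iy$.

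The resulting braids $g_1,\dots,g_m$ generate $B_n$ as a semigroup, and the curves $y,g_1y,\dots,g_my$ cross pairwise. Thus the $g_i$ are distinct and nontrivial, and $hy$ crosses $y$ for every $h\in E$. Note that $E=E^{-1}$.

*Step 2: ping-pong sets.* Put $\mathcal C=\{a,b,c,d,y\}\cup Ey$. For $\lambda\in\{a,b,c,d,y\}$, let $\mathcal C_\lambda$ be the set of members of $\mathcal C$ crossing $\lambda$. Partition the set of all curves crossing $\lambda$ into

$$X_\lambda=\{\nu: d_\lambda(\eta,\nu)\ge M\text{ for all }\eta\in\mathcal C_\lambda\}$$

and its complement $Y_\lambda$. We have $a\in Y_y$.

Let $D$ bound all the numbers $d_\lambda(\eta,\eta')$ with $\eta,\eta'\in\mathcal C_\lambda$. Choose $N\geq 1$ so that $d_\lambda(\eta',T_\lambda^k\eta)\ge2M+D$ for all these $\lambda,\eta,\eta'$ and all $|k|\ge N$. Then:

(i) If $\lambda$ and $\lambda'$ cross, then $X_{\lambda'}\subseteq Y_\lambda$.

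(ii) If $h\in E$, then $hX_y\subseteq Y_y$.

(iii) If a braid $u$ fixes $\lambda$ and some $\eta\in\mathcal C_\lambda$, then $T_\lambda^ku\,Y_\lambda\subseteq X_\lambda$ for $|k|\ge N$.

Claim (i) follows from (4). For (ii), let $\nu\in X_y$. Then $d_{hy}(y,h\nu)=d_y(h^{-1}y,\nu)\ge M$, and (4) gives $h\nu\in Y_y$.

For (iii), let $\nu\in Y_\lambda$. Then $d_\lambda(\eta,\nu)<M+D$. Applying $T_\lambda^ku$ gives $d_\lambda(T_\lambda^k\eta,T_\lambda^ku\nu)<M+D$. By the choice of $N$, we get $d_\lambda(\eta',T_\lambda^ku\nu)>M$ for all $\eta'\in\mathcal C_\lambda$.

*Step 3: the subgroup $H$.* Define $\psi:A(P_4)\to B_n$ by sending $a,b,c,d$ to $T_a^N,T_b^N,T_c^N,T_d^N$. We claim that

$$\psi(w)X_y\subseteq Y_y\quad\text{for all }w\ne1.\tag{5}$$

A *block* is a word $a^ib^j$, $d^ic^j$, $b^ic^j$ or $c^i$, where $i\ne0$ and $j\in\mathbb Z$. Its *lead* is its first generator. By (iii), the image under $\psi$ of a block with lead $\lambda$ maps $Y_\lambda$ into $X_\lambda$: in the four cases take $\eta=c,b,d,y$ respectively.

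Every $w\ne1$ is a product of blocks in which consecutive leads cross. If $w\in\langle b,c\rangle$, it is a single block. Otherwise write it in the form (NF). A maximal power $a^i$ is followed by one of the following:

- a nontrivial power $c^k$ and then $a^{\pm1}$, in which case we take the blocks $a^i$ and $c^k$;
- a power $b^j$ and then $d^{\pm1}$, in which case we take the block $a^ib^j$;
- the final factor $b^jc^k$, in which case we take the block $a^ib^j$, followed by $c^k$ if $k\ne0$.

Treat maximal powers of $d$ symmetrically, exchanging $a\leftrightarrow d$ and $b\leftrightarrow c$. A nontrivial initial power of $c$ (before $a^{\pm1}$) or of $b$ (before $d^{\pm1}$) is one further block. Consecutive leads then form one of the crossing pairs $\{a,c\}$, $\{a,d\}$, $\{b,d\}$.

Apply the blocks from right to left, using (i) between them. Since $y$ crosses every lead, (i) also applies at the start and at the end. This proves (5).

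Put $z=T_y^N$. By (iii), $z^kY_y\subseteq X_y$ for $k\ne0$. In particular $X_y\ne\emptyset$, so $\psi$ is injective by (5). Let $H$ be its image. By (ii) and (5), every product (3) maps the nonempty set $Y_y$ into the disjoint set $X_y$. It is therefore noncentral. ∎

## 4. Undecidability

We first encode computation by maps between arithmetic progressions, following Minsky [Mi] and Conway [Co]. A similar encoding is used in [Ka].

A *rule* is a quadruple of integers $\tau=(p,r,p',r')$ with $p,p'\ge1$ and $r,r'\ge0$. It denotes the injective partial map $pj+r\mapsto p'j+r'$, $j\ge0$.

**Lemma 6.** *Let $K$ be recursively enumerable. There are a partial map $f$, given by finitely many rules with disjoint domains, a number $\omega$, and a computable sequence $n_k$ with the following property. The orbit $n_k,f(n_k),f^2(n_k),\dots$ has no repeated term, and it contains $\omega$ if and only if $k\in K$.*

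*Proof.* Take a deterministic counter machine that halts on input $k$ exactly when $k\in K$. Add a clock counter, incremented after each original instruction. Where the original machine halts, let the new machine empty all counters and enter a final state $0$ that has no instruction.

No run repeats a configuration. A repetition would make the run infinite and eventually periodic, whereas the clock is unbounded in every infinite run.

Number the states $0,\dots,R-1$, and assign distinct primes $\ell_i$ to the counters. Encode state $q$ with counter values $c_i$ as $q+R\prod_i\ell_i^{c_i}$. For the counter with prime $\ell$, an increment is the rule $q+Rj\mapsto q'+R\ell j$. The instruction "decrement and go to $q'$ if positive, otherwise go to $q''$" consists of the rules

$$q+R\ell j\mapsto q'+Rj,\qquad q+R(\ell j+i)\mapsto q''+R(\ell j+i)\quad(0<i<\ell).$$

The domains are disjoint. Let $n_k$ encode the initial configuration, and put $\omega=R$. ∎

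Simulations of counter machines using the commutation graph $P_4$ go back to [AH, LS]. What we need in addition is that a path be recoverable from its label *after cancellation in the group*.

Let $G$ be obtained from $\mathbb Z^2=\langle e_0,e_1\rangle$ by adjoining, for each rule $\tau$ and each $i\in\mathbb Z/2$, a stable letter $u_{\tau,i}$ commuting with $e_i$. This is the right-angled Artin group of a tree, so it embeds in $A(P_4)$.

Define an automaton $\mathcal A_k$ over $G$ with vertices $\mathrm{in}$, $\mathrm{out}$, $v_i$ and $v_{\tau,i}$, where $i\in\mathbb Z/2$. Its edges are:

- a loop at in labelled $u^{-1}$, for every stable letter $u$;
- an edge $\mathrm{in}\to v_0$ labelled $e_0^{n_k}$;
- for every rule $\tau=(p,r,p',r')$ and every $i$:
  - an edge $v_i\to v_{\tau,i}$ labelled $e_i^{-r}e_{i+1}^{r'}$,
  - a loop at $v_{\tau,i}$ labelled $e_i^{-p}e_{i+1}^{p'}$,
  - an edge $v_{\tau,i}\to v_{i+1}$ labelled $u_{\tau,i+1}$;
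- an edge $v_i\to\mathrm{out}$ labelled $e_i^{-\omega}$, for every $i$.

**Proposition 7.** *The automaton $\mathcal A_k$ is unambiguous. It accepts $1$ if and only if $k\in K$.*

*Proof.* Every vertex lies on a path from in to out. So it suffices to prove unambiguity for paths from in to out.

Such a path is specified by two sequences. The first lists the labels $w_j^{-1},\dots,w_1^{-1}$ of its initial loops. The second is a sequence $m_1,\dots,m_l\in\operatorname{dom}f$. Here $m_i=pt+r$ records that the $i$-th passage between $v_0$ and $v_1$ uses the rule $\tau_i=(p,r,p',r')$ and takes its loop $t$ times. Since the domains are disjoint, $m_i$ determines $\tau_i$ and $t$.

Reading the subscripts of generators modulo $2$, put

$$u_i=u_{\tau_i,i},\qquad f_0=n_k,\qquad f_i=f(m_i),\qquad m_{l+1}=\omega,\qquad \delta_i=f_i-m_{i+1}.$$

The $i$-th passage has label $e_{i-1}^{-m_i}e_i^{f_i}u_i$. Since $u_i$ commutes with $e_i$, the whole path has label

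$$w_j^{-1}\cdots w_1^{-1}\,e_0^{\delta_0}u_1e_1^{\delta_1}\cdots u_le_l^{\delta_l}.$$

Let $h\le\min(j,l)$ be maximal such that $\delta_{i-1}=0$ and $w_i=u_i$ for all $1\le i\le h$. Then the label equals

$$w_j^{-1}\cdots w_{h+1}^{-1}\,e_h^{\delta_h}u_{h+1}e_{h+1}^{\delta_{h+1}}\cdots u_le_l^{\delta_l}.\tag{6}$$

By maximality of $h$, this is the normal form (NF). The label therefore determines the three sequences

$$(w_{h+1},\dots,w_j),\qquad(u_{h+1},\dots,u_l),\qquad(\delta_h,\dots,\delta_l),$$

although we do not yet know $h$.

Now work backwards from $m_{l+1}=\omega$. The numbers $m_{i+1}$ and $\delta_i$ determine $f_i$. If $i>h$, the letter $u_i$ determines the rule $\tau_i$. This rule is injective, so $f_i$ determines $m_i$. We thus recover the sequence $(m_{h+1},\dots,m_l)$ and the number $f_h$.

Since $\delta_0=\dots=\delta_{h-1}=0$, we have $m_i=f^{i-1}(n_k)$ for $i\le h$, and $f_h=f^h(n_k)$. The orbit has no repeated term, so $f_h$ determines $h$. This in turn determines $m_1,\dots,m_h$ and the letters $w_i=u_i$ for $i\le h$. We have recovered the whole path.

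Finally, (6) is trivial exactly when $h=j=l$ and $\delta_l=0$, and then $f^l(n_k)=\omega$. Conversely, if $f^l(n_k)=\omega$, the choices $j=l$, $m_i=f^{i-1}(n_k)$ and $w_i=u_i$ give a null path. ∎

**Proof of Theorem B.** Take the frame of Lemma 5, embed $G$ in $H$, and apply Proposition 3 to $\mathcal A_k$. Only the edge $\mathrm{in}\to v_0$ depends on $k$. Its braid is

$$\gamma_k=\theta(x_{\rm in})\,\theta(e_0)^{n_k}\,\theta(x_{v_0})^{-1},$$

which is computable from $k$. This proves the first assertion.

Now take $K$ undecidable. The semigroup generated by a free list does not contain $1$. So an algorithm for the identity, group, generation or freeness problem would decide $K$.

For the same reason, such a semigroup cannot contain both $\beta$ and $\beta^{-1}$. Hence, for any fixed $\beta$, we have $k\in K$ if and only if $\beta$ lies in both $S_k^+$ and $(S_k^{-1})^+$. So membership of $\beta$ is undecidable. ∎

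We record an elementary criterion, valid in any group. Write $S^*=S^+\cup\{1\}$.

**(F)** A list $S$ with at least two entries is not free if and only if $1\in sS^*(S^{-1})^*s'^{-1}$ for two entries $s,s'$ in different positions.

Indeed, the condition says that two words with different first letters have the same product. Given any nontrivial relation, cancel the common prefix. Either we obtain two such words, or we obtain a nonempty word $w$ with product $1$. In the latter case use the relation $ws'=s'$, where $s'$ is not the first letter of $w$.

**Proof of Theorem C.** Apply Lemma 2 to $\mathcal A_k$ with $B=\langle g\rangle\cong\mathbb Z$, $g_1=g$ and $g_2=g^{-1}$. If $k\in K$, then $1\in\widehat S^+$. Otherwise $\widehat S$ is free. The fixed group $G*B*F(Q)$ is the right-angled Artin group of a forest, so it embeds in $A(P_4)$. Thus the identity and freeness problems are undecidable in every finitely generated group containing $A(P_4)$.

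In any group, $1\in S^+$ if and only if some nonempty sublist generates a group as a semigroup. To see this, cyclically permute a product equal to $1$. So the group problem is undecidable whenever the identity problem is.

In $F_2\times F_2$ the identity problem is undecidable by [BP]. So is the freeness problem, already for pairs of positive words ([CHK]; see also [KP, §4]).

An Artin group containing neither $A(P_4)$ nor $F_2\times F_2$ has decidable rational subset membership [Fo, GN]. This decides the identity problem, and it decides the group problem by testing $s^{-1}\in S^+$ for each entry $s$. It decides freeness by (F), together with the fact that a one-entry list is free exactly when $1\notin S^+$. ∎

## 5. Polynomial algorithms for three strands

We use the following standard construction.

**(CF)** Given finite lists $X,D$ in $B_3$ and a finite automaton recognising a set $R$ of words over the alphabet $X$, one can compute in polynomial time a context-free grammar for $\{w\in R:\pi(w)\in\pi(D)\}$.

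A pushdown automaton of polynomial size recognises this language by keeping the normal form in $\mathbb Z/2*\mathbb Z/3$ on its stack. The usual conversion gives the grammar. In particular, emptiness of the language is decidable in polynomial time.

To pass from $\mathrm{PSL}_2(\mathbb Z)$ to $B_3$, one must also prescribe the exponent sum. The NP algorithm of [KP] likewise rests on prescribing a weight in a grammar. This step becomes easy when the set of weights is closed under addition.

**Lemma 8.** *Consider a context-free grammar generating only nonempty words, with integer weights on the terminals. Let $W$ be the set of total weights of its words. In polynomial time one can test whether $W$ is empty and, if it is not, compute $\inf W$, $\sup W$ and $\gcd W$. If $W$ is closed under addition, one can also decide in polynomial time whether an integer $k$, given in unary, lies in $W$.*

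*Proof.* Test emptiness first. Then put the grammar in Chomsky normal form, with $N$ nonterminals, each occurring in some complete derivation from the start symbol $A_0$. An *$A$-tree* is a complete derivation tree with root $A$. Its height is the largest number of nonterminals on a branch.

*Extrema.* Let $\mu_h(A)$ be the least weight of an $A$-tree of height at most $h$, or $+\infty$ if there is none. The vector $\mu_{h+1}$ is obtained from $\mu_h$ by minimising over the rules. For $h\le N+1$ its finite entries have polynomially many bits. All entries of $\mu_N$ are finite.

If $\mu_{N+1}=\mu_N$, the sequence is stationary and $\mu_N$ gives the true minima.

Otherwise some tree is lighter than every tree of height at most $N$ with the same root. Delete from it pieces of the form $A\Rightarrow^+uAv$, one at a time, until its height is at most $N$. Some deleted piece has negative weight. Iterating that piece inside a derivation from $A_0$ shows that $\inf W=-\infty$.

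The supremum is computed symmetrically.

*The gcd.* Put $\mu=\mu_N$. Define the *defect* of a rule $A\to BC$ as $\mu(B)+\mu(C)-\mu(A)$, and that of a rule $A\to x$ as $\operatorname{weight}(x)-\mu(A)$. By telescoping, the weight of an $A$-tree is $\mu(A)$ plus the sum of the defects of its rule applications.

Each defect is the difference of the weights of two trees with the same root. Placing them in the same context shows that it is a difference of two elements of $W$. Also $\mu(A_0)\in W$. Hence $\gcd W$ is the gcd of $\mu(A_0)$ and all the defects.

*Membership.* Suppose $W$ is closed under addition. If it contains both a positive and a negative number, it is a subgroup of $\mathbb Z$. Then $W=(\gcd W)\mathbb Z$, and we are done.

Otherwise we may assume by symmetry that $W\subseteq\mathbb Z_{\ge0}$. Then $\mu$ gives the true minima, so all defects are nonnegative, and $\mu(A_0)\ge0$. We must decide whether some $A_0$-tree has total defect $k-\mu(A_0)$, which is at most $k$. Every subtree of such a tree has total defect in $[0,k]$. By closing under the rules, compute all pairs $(A,j)$ with $0\le j\le k$ such that some $A$-tree has total defect $j$. There are only polynomially many pairs. ∎

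We now prove the polynomial upper bounds in Theorem A.

**Periodic targets and the identity problem.** Let $\beta$ be periodic, so that $\pi(\beta)$ has order at most $3$. Put $C=\pi^{-1}(\langle\pi(\beta)\rangle)$. The homomorphism $\varepsilon$ is injective on $C$. Indeed, an element of $C$ with exponent sum zero has a central power with exponent sum zero. That power is trivial, and $B_3$ is torsion-free. Therefore

$$\beta\in S^+\iff\varepsilon(\beta)\in W_\beta,\qquad\text{where } W_\beta=\varepsilon(S^+\cap C).$$

The set $W_\beta$ is closed under addition, because $S^+\cap C$ is closed under multiplication. By (CF), it is the weight set of a grammar computable in polynomial time. Finally, $|\varepsilon(\beta)|$ is at most the length of $\beta$. So Lemma 8 applies. The identity problem is the case $\beta=1$.

**Group problem.** The semigroup $S^+$ is a group if and only if both of the following hold:

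- $\pi(s)^{-1}\in\pi(S^+)$ for every entry $s$;
- $W_1$ equals $\{0\}$ or contains numbers of both signs.

These conditions are clearly necessary. Conversely, the second says that $S^+\cap\langle\Delta^2\rangle$ is a group. The first gives, for each $s$, an element $w\in S^+$ with $sw$ in this group. Then $s^{-1}=w(sw)^{-1}\in S^+$. Both conditions can be tested by (CF) and Lemma 8.

**Generation.** We have $S^+=B_3$ if and only if $S^+$ contains $\Delta^2$ and $\Delta^{-2}$, and $\pi(S^+)$ contains the four elements $\pi(\sigma_i^{\pm1})$. Each of these is a polynomial-time test.

**Freeness.** A one-entry list is free exactly when its entry is nontrivial, which can be tested using $\pi$ and $\varepsilon$. For a longer list we claim that $S$ is free if and only if $\pi(S)$ is free. The latter is decidable in polynomial time by (F) and (CF).

If $\pi(S)$ is free, so is $S$. Conversely, suppose distinct words $u,v$ satisfy $\pi(u)=\pi(v)$. Their products differ by a central element, so $usv=vsu$ in $B_3$ for every entry $s$.

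If neither of $u,v$ is a prefix of the other, then $usv$ and $vsu$ are distinct words. Otherwise, say $v$ begins with $us'$, and choose the letter $s$ different from $s'$. Again the two words are distinct. So $S$ is not free.

## 6. Lower bounds for three strands

Consider a grammar with start symbol $A_0$, whose rules are binary rules $\rho:A\to BC$ and *leaf rules* rewriting a nonterminal to the empty word. Let $G$ be the free group with two generators $l_\rho,r_\rho$ for each binary rule.

Build an automaton over $G$ as follows. It has vertices $A^-,A^+$ for each nonterminal $A$, and a vertex $\rho$ for each binary rule. Put $\mathrm{in}=A_0^-$ and $\mathrm{out}=A_0^+$. A leaf rule for $A$ gives an edge $A^-\to A^+$ labelled $1$. A rule $\rho:A\to BC$ gives four edges

$$A^-\xrightarrow{\,l_\rho\,}B^-,\qquad B^+\xrightarrow{\,l_\rho^{-1}\,}\rho,\qquad\rho\xrightarrow{\,r_\rho\,}C^-,\qquad C^+\xrightarrow{\,r_\rho^{-1}\,}A^+.$$

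Each letter $l_\rho^{\pm1},r_\rho^{\pm1}$ labels exactly one edge, and we use it to name that edge. Depth-first traversal of an $A$-tree gives a null path from $A^-$ to $A^+$.

**Lemma 9.** *Every nonempty null path has one of the following forms, where $\rho:A\to BC$ in the first two cases:*

1. *$l_\rho\,\xi\,l_\rho^{-1}$, from $A^-$ to $\rho$, where $\xi$ traverses a $B$-tree;*
2. *$r_\rho\,\xi\,r_\rho^{-1}$, from $\rho$ to $A^+$, where $\xi$ traverses a $C$-tree;*
3. *the traversal of an $A$-tree, from $A^-$ to $A^+$.*

*In particular, no nonempty null path is closed. If each nonterminal has at most one tree, the automaton is unambiguous.*

*Proof.* Induct on the length. Suppose the path is a concatenation of two nonempty null paths. Comparing the possible endpoints shows that they have types 1 and 2, for the same rule $\rho$. The concatenation then has type 3.

Otherwise the path is a leaf edge, which has type 3, or it has the form $x\,\xi\,x^{-1}$ with $x$ a letter and $\xi$ null.

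- If $x=l_\rho$, then $\xi$ runs from $B^-$ to $B^+$, and the path has type 1.
- If $x=r_\rho$, then the path similarly has type 2.
- If $x=l_\rho^{-1}$ or $x=r_\rho^{-1}$, then $\xi$ runs from $\rho$ to $A^-$ or from $A^+$ to $\rho$. Induction excludes both possibilities.

Now suppose each nonterminal has at most one tree. Then a null path, possibly empty, is determined by its endpoints. Every path consists of the edges whose letters survive a free reduction of its label, with null paths before, between and after them. The reduced label determines those edges. Together with the endpoints of the path, they determine the null paths. ∎

**P-hardness.** We reduce from the circuit value problem [La], with binary gates and constant inputs. Take a nonterminal $(g,v)$ for each gate $g$ and each $v\in\{0,1\}$. An input gate $g$ of value $v$ gives a leaf rule for $(g,v)$. A gate $g=g'\circ g''$ gives the four rules

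$$(g,v\circ w)\to(g',v)(g'',w),\qquad v,w\in\{0,1\}.$$

The start symbol is $(\text{output},1)$. By induction, $(g,v)$ has exactly one tree if $g$ evaluates to $v$, and none otherwise. By Lemma 9 the automaton is unambiguous, and it accepts $1$ exactly when the circuit outputs $1$.

Apply Proposition 3, using the frame of Lemma 4 with $H=\langle\sigma_1\rangle$ and viewing $G$ as a free product of infinite cyclic groups. Each resulting braid is a product of at most three words $z^jhz^{-j}$, where $h$ comes from a fixed finite set and $j$ is polynomially bounded. So the list $S$ is computable in logarithmic space.

If the circuit outputs $1$, then $S^+=B_3$. Otherwise $S$ is free and has at least two entries. In that case $S^+$ contains no central element, hence no periodic braid. Since P is closed under complement, this proves all the P-hardness claims of Theorem A.

**Nonperiodic targets.** Membership is in NP by [KP]. For hardness we reduce from subset sum, as in [KP], but with an arbitrary fixed nonperiodic target $\beta$.

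Let $a_0,a_1,\dots,a_r$ be positive integers written in binary. We ask whether some of $a_1,\dots,a_r$ sum to $a_0$. Build a grammar with weighted leaf rules.

- The nonterminals $D_0$ and $D_0'$ have leaf rules of weights $1$ and $-1$.
- There are rules $D_{j+1}\to D_jD_j$ and $D'_{j+1}\to D'_jD'_j$, up to the bit length of the input.
- For $1\le i\le r$, the nonterminal $X_i$ has a leaf rule of weight $0$. It also has a rule producing those $D_j$ for which $2^j$ occurs in the binary expansion of $a_i$.
- The start symbol produces $X_1\cdots X_r$, followed by those $D'_j$ for which $2^j$ occurs in the binary expansion of $a_0$.

Make all non-leaf rules binary using auxiliary nonterminals, padding with leaves of weight $0$ where necessary. The grammar has polynomial size. It has an $A_0$-tree of total weight $0$ exactly when the subset sum instance is solvable. In its automaton, give each leaf edge the weight of its rule, and give all other edges weight $0$.

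Take $z$ from Lemma 4 for $H=\langle\beta\rangle$, and put $\beta_j=z^j\beta z^{-j}$. By the frame condition, the elements $\pi(\beta_j)$ with $j\ge1$ freely generate a free group. Conjugating by $z^{-1}$ shows that the same holds for $j\ge0$. It still holds after replacing $\beta_0$ by $\beta_0\beta_1$.

Define $\theta:G*F(Q)\to B_3$ by

$$\theta(x_{\rm in})=\beta_0\beta_1,\qquad\theta(x_{\rm out})=\beta_1,$$

sending the other free generators to $\beta_2,\beta_3,\dots$. Then $\pi\theta$ is injective and $\theta(x_{\rm in}x_{\rm out}^{-1})=\beta$. Let $S$ consist of the braids

$$\theta([e])\,\Delta^{2\operatorname{weight}(e)},$$

one for each edge $e$. This list is computable in polynomial time.

Since $\pi\theta$ is injective, the product corresponding to a sequence of edges $e_1,\dots,e_t$ equals $\beta$ if and only if $[e_1]\cdots[e_t]=x_{\rm in}x_{\rm out}^{-1}$ and the total weight is $0$. By Lemmas 1 and 9, this holds exactly when the sequence traverses an $A_0$-tree of weight $0$. Thus $\beta\in S^+$ if and only if the subset sum instance is solvable. This completes the proof of Theorem A. ∎
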